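\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}
\def\m{\mathfrak m}
\def\p{\mathfrak p}
\def\cO{\mathcal O}
\def\cW{\mathcal W}
\def\cD{\mathcal D}
\def\cR{\mathcal R}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\depth}{depth}

\begin{document}

\title{Finiteness of generalized Hilbert functions and Narita's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a Cohen--Macaulay local ring of dimension $d\ge 2$ with infinite residue field, and let $I$ be an ideal of analytic spread $d$ satisfying $G_d$ and $AN^-_{d-2}$. We determine in what form the finiteness theorem of Srinivas and Trivedi holds for such ideals. The regularity of the associated graded ring of $I$ is bounded in terms of $d$ and the $j$-multiplicity $j_0(I)$. Only finitely many generalized Hilbert functions occur once $d$, $j_0(I)$ and $j_1(I)$ are bounded, or once $d$ and two terms of the multiplicity sequence are bounded. In contrast with the $\m$-primary case, one invariant is not enough: in every dimension there are infinitely many generalized Hilbert functions with $j_0(I)=1$. We also prove Narita's inequality $j_2(I)\ge 0$ for these ideals. The results hold in every characteristic.
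\end{abstract}

\maketitle

\section{Introduction}

The multiplicity of an $\m$-primary ideal $I$ in a Cohen--Macaulay local ring $(R,\m)$ restricts its entire Hilbert function. By a theorem of V.~Srinivas and V.~Trivedi, only finitely many Hilbert functions occur for a given dimension and multiplicity \cite{ST,Tv}. This is a local counterpart of a finiteness theorem of S.~Kleiman for projective varieties. M.~E.~Rossi, N.~V.~Trung and G.~Valla explained it through a bound for the Castelnuovo--Mumford regularity of the tangent cone \cite{RTV}, and C.~H.~Linh extended their bound to $\m$-primary ideals and to modules \cite{L}. The signs of the Hilbert coefficients are restricted as well. One has $e_1(I)\ge 0$ by a theorem of D.~G.~Northcott, and M.~Narita proved that $e_2(I)\ge0$, while $e_3(I)$ can be negative \cite{N}.

For an ideal that is not $\m$-primary, the multiplicity is replaced by the $j$-multiplicity of R.~Achilles and M.~Manaresi \cite{AM1}, which is the term $c_0(I)$ of their multiplicity sequence $c_0(I),\dots,c_d(I)$ \cite{AM2}. The Hilbert function is replaced by the generalized Hilbert function of H.~Flenner, L.~O'Carroll and W.~Vogel \cite{FOV}, whose coefficients $j_0(I),\dots,j_d(I)$ were studied by C.~Polini and Y.~Xie \cite{PX2}. Several classical theorems have been carried over to ideals of maximal analytic spread satisfying $G_d$ and the Artin--Nagata property $AN^-_{d-2}$. They concern ideals of minimal and almost minimal $j$-multiplicity \cite{PX1} and lower bounds for $j_1(I)$ \cite{CPUX,X}. As far as we know, it has been open whether the finiteness theorem, the regularity bound and Narita's inequality hold for this class.

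We answer these three questions. Call $I$ \emph{admissible} if it has analytic spread $d=\dim R\geq 2$ and satisfies $G_d$ and $AN^-_{d-2}$. Every $\m$-primary ideal is admissible. For admissible ideals in Cohen--Macaulay local rings with infinite residue field we prove the following.
\begin{itemize}
\item[(1)] $\reg \operatorname{gr}_I(R)<(j_0(I)+1)^{2\cdot d!}$.
\item[(2)] There are only finitely many generalized Hilbert functions with $d$, $j_0(I)$ and $j_1(I)$ bounded, and only finitely many with $d$, $c_0(I)$ and $c_1(I)$ bounded.
\item[(3)] For each $d\geq 2$ there are infinitely many generalized Hilbert functions with $j_0(I)=1$.
\item[(4)] $j_2(I)\ge0$.
\end{itemize}
Thus the literal analogue of the theorem of Srinivas and Trivedi is false, although the regularity bound remains true, and one additional invariant restores finiteness. For $\m$-primary ideals $c_1(I)=0$, so (2) contains the classical theorem. We do not claim that the bound in (1) is optimal.

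We lower the dimension by passing to residual intersections defined by general elements, as in \cite{U,PX1,PX2,X}. We control cohomology with Mumford's argument \cite{M}, which was brought to local rings in \cite{ST,RTV}. The new difficulty is that the generalized Hilbert function measures only the $\m$-torsion of the associated graded ring. By (1) and (3), the regularity of that ring does not control its torsion. We overcome this by identifying a twist of the torsion sheaf with the $\m$-torsion of a principal divisor on the blowup.

In Section 2 we fix notation, make this identification, and derive cohomological formulas for the coefficients $j_i(I)$. Section 3 contains the regularity bound. In Section 4 we prove the finiteness theorem and show that $j_1(I)$ cannot be omitted from it. In the last section we prove Narita's inequality, and we show by an example that both (1) and (4) fail without $G_d$.

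\section{Formulas for the generalized Hilbert coefficients}

Throughout, $(R,\m,k)$ is a Cohen--Macaulay local ring of dimension $d\ge2$ with $k$ infinite. We write $\lambda$ for length, $\mu$ for the minimal number of generators, and $\ell(I)$ for the analytic spread. Put $G=\operatorname{gr}_I(R)$ and $W=H^0_\m(G)$. The \emph{generalized Hilbert function} of $I$ is $H_I(n)=\sum_{i=0}^n\lambda(W_i)$. For $n\gg0$,
$$H_I(n)=\sum_{i=0}^d(-1)^ij_i(I)\binom{n+d-i}{d-i}.$$
Equivalently, if $\sum_n\lambda(W_n)z^n=p(z)/(1-z)^d$, then $j_i(I)=p^{(i)}(1)/i!$.

The ideal $I$ satisfies $G_d$ if $\mu(I_\p)\le\hgt\p$ for every $\p\in V(I)$ with $\hgt \p<d$. If $\mathfrak a\subseteq I$ is generated by $i$ elements, a proper ideal $K=\mathfrak a:I$ is a \emph{geometric $i$-residual intersection} when $\hgt K\ge i$ and $\hgt(K+I)\ge i+1$. The ideal $I$ satisfies $AN^-_s$ if $R/K$ is Cohen--Macaulay for all such $K$ with $0\le i\le s$. This is automatic when $\hgt I>s$.

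Let $S=S_0[T_1,\dots,T_r]$ be a standard graded ring with $S_0$ Noetherian, and let $M$ be a finite graded $S$-module. We write $H^q_+$ for local cohomology with support in $S_+$. The inequality $\reg M\le s$ means that $H^q_+(M)_n=0$ whenever $n+q>s$. We use the following standard facts.
\begin{itemize}
\item[(F1)] If $\reg M\le s$, the Koszul homology satisfies $H_i(T_1,\dots,T_r;M)_n=0$ for $n>s+i$ \cite{BCV}.
\item[(F2)] One has $\reg G=\reg R[It]$. This number bounds the reduction number of $I$ with respect to every minimal reduction, and the relation type of $I$ is at most $\reg G+1$ \cite{T}.
\item[(F3)] If an ideal $J$ of a local ring $A$ is generated by a $d$-sequence with first term $y$, then $(y)\cap J^n=yJ^{n-1}$ for $n\ge1$ \cite{H}, and $\reg A[Jt]=0$ \cite{T}.
\end{itemize}
A coherent sheaf $\mathcal F$ on $\Proj S$ is \emph{$s$-regular} if $H^q(\mathcal F(n))=0$ for $q\ge1$ and $n\ge s-q$. In that case $\bigoplus_{n\ge s}H^0(\mathcal F(n))$ has regularity at most $s$, so it is generated in degree $s$ by (F1). We write $h^q(\mathcal F)=\lambda(H^q(\mathcal F))$ and $\chi(\mathcal F)=\sum_q(-1)^qh^q(\mathcal F)$ when these lengths are finite.

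From now on $I$ is admissible, except in Example \ref{ex2}, and we put $j=j_0(I)$. For $x_1,\dots,x_d\in I$ set $J_i=(x_1,\dots,x_i)$, $J=J_d$ and $K_i=J_i:I$. Since $I$ satisfies $G_d$, general elements satisfy
\begin{equation}\label{gen}
\hgt K_i\ge i\quad(0\le i\le d),\qquad \hgt(K_i+I)\ge i+1\quad(0\le i\le d-1);
\end{equation}
see \cite{U} or \cite[Lemma 3.1]{PX1}. Here the unit ideal has infinite height. In particular, $I/J$ has finite length. The next lemma is due to B.~Ulrich \cite{U}. We include the short proof.

\begin{Lemma}\label{res}
Assume \eqref{gen}, and let $0\le i\le d-1$. Then $K_i\cap I=J_i$, the ring $R/K_i$ is Cohen--Macaulay of dimension $d-i$, and $x_{i+1}$ is regular on $R/K_i$. In particular, $J_i:x_{i+1}=K_i$.
\end{Lemma}

\begin{proof}
We argue by induction on $i$, proving also that $\depth R/J_i\ge d-i$. This inequality is clear for $i=0$. Assume it for $i$. Then every associated prime $\p$ of $R/J_i$ has height at most $i$. By \eqref{gen}, either $I\not\subseteq\p$, in which case $(K_i)_\p=(J_i)_\p$, or $K_i\not\subseteq\p$, in which case $I_\p=(J_i)_\p$. Hence $K_i\cap I=J_i$.

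The ideal $K_i$ is proper because $\mu(I)\ge d$, and $R/K_i$ embeds in a direct sum of copies of $R/J_i$. So an associated prime $\p$ of $R/K_i$ has height exactly $i$ and contains neither $I$ nor $K_{i+1}$. Thus $(J_{i+1})_\p=I_\p=R_\p$, which forces $x_{i+1}\notin\p$. The ring $R/K_i$ is Cohen--Macaulay by hypothesis if $i\le d-2$. If $i=d-1$, it is Cohen--Macaulay because it is unmixed of dimension one. Finally, the exact sequence
$$0\to R/K_i\xrightarrow{x_{i+1}}R/J_i\to R/J_{i+1}\to0$$
gives $\depth R/J_{i+1}\ge d-i-1$.
\end{proof}

We index the residual intersections by their dimension. For $1\le m\le d$ put
$$A_m=R/K_{d-m},\qquad y_m=x_{d-m+1},\qquad B_m=A_m/y_mA_m .$$
Lemma \ref{res} has the following consequences.
\begin{itemize}
\item[(i)] $A_m$ and $B_m$ are Cohen--Macaulay of dimensions $m$ and $m-1$, and $JA_m$ is generated by the $d$-sequence $y_m,\dots,y_1$.
\item[(ii)] For $m\ge2$, the kernel of $B_m\to A_{m-1}$ meets $IB_m$ trivially. Hence $I^nB_m\cong I^nA_{m-1}$ for $n\ge1$.
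\item[(iii)] The ideals $I$ and $IA_d$ have the same generalized Hilbert function.
\end{itemize}
To see (iii), note that $K_0\cap I=0$, so $I^n\cong I^nA_d$ for $n\ge1$. Moreover $H^0_\m(K_0)=H^1_\m(K_0)=0$, because $R$ and $A_d$ have depth $d\ge2$. The sequence $0\to K_0\to R/I\to A_d/IA_d\to0$ therefore gives $H^0_\m(R/I)\cong H^0_\m(A_d/IA_d)$.

Let $\cR_m=A_m[It]$ and $X_m=\Proj\cR_m$. Let $E_m\subseteq X_m$ be the divisor defined by $I\cO_{X_m}=\cO_{X_m}(1)$. We denote by $\cW_m$ the $\m$-torsion subsheaf of $\cO_{E_m}$, and we put
$$\cD_m=\cO_{E_m}/\cW_m,\qquad N_{m,n}=H^0(\cO_{X_m}(n))/I^nA_m\quad(n\ge0).$$
All of these depend only on $x_1,\dots,x_{d-m}$. Fix $z_m\in\m$ that is regular on $\cD_m$.

We choose $x_1,\dots,x_d$ one after another, within a dense open set on which \eqref{gen} holds, so that
\begin{equation}\label{avoid}
y_mt\ \text{ vanishes at no associated point of }\ \cO_{E_m}\ \text{ or of }\ \cD_m/z_m\cD_m .
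\end{equation}
This is possible because, by Nakayama's lemma, each of these finitely many points excludes only a proper subspace of $I/\m I$.

\begin{Lemma}\label{cut}
For $2\le m\le d$, multiplication by $y_mt$ gives exact sequences
\begin{gather}
0\to\cO_{X_m}(n-1)\to\cO_{X_m}(n)\to\cO_{X_{m-1}}(n)\to0,\label{seqO}\\
0\to\cW_m(n-1)\to\cW_m(n)\to\cW_{m-1}(n)\to0.\label{seqW}
\end{gather}
Consequently, for $1\le m\le d$ and all $n\in\mathbb Z$,
\begin{equation}\label{chi}
\chi(\cW_m(n))=\sum_{i=0}^{m-1}(-1)^ij_i(I)\binom{n+m-1-i}{m-1-i},
\end{equation}
and $j=e(IA_1)=\lambda(A_1/y_1A_1)$.
\end{Lemma}

\begin{proof}
Write $y=y_m$. This element is regular on $A_m$, and it is superficial for $IA_m$ by \eqref{avoid}. Hence $I^nA_m\cap yA_m=yI^{n-1}A_m$ for $n\gg0$. Together with (ii), this gives \eqref{seqO}.

The section $yt$ is regular on $\cO_{E_m}$, $\cW_m$ and $\cD_m$. So there is an exact sequence
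$$0\to\cW_m/yt\,\cW_m(-1)\to\cO_{E_{m-1}}\to\cD_m/yt\,\cD_m(-1)\to0 .$$
At a point lying over $\m$ where $yt$ vanishes, $z_m,yt$ is a regular sequence on the stalk of $\cD_m$, unless that stalk is zero. The same then holds for $yt,z_m$. Thus the last term has no $\m$-torsion, and the first term is $\cW_{m-1}$. This proves \eqref{seqW}.

By (iii), $\chi(\cW_d(n))=\lambda(W_n)$ for $n\gg0$. Taking differences gives \eqref{chi}. Finally, $IA_1$ is primary to the maximal ideal, $\cW_1=\cO_{E_1}$, and $y_1$ generates a reduction of $IA_1$ by \eqref{avoid}. This gives the last assertion.
\end{proof}

\begin{Lemma}\label{len}
Let $1\le m\le d$ and $n\ge0$.
\begin{itemize}
\item[(a)] The modules $N_{m,n}$ and $H^q(\cO_{X_m}(n))$, for $q\ge1$, have finite length.
\item[(b)] $\lambda(H^0_\m(A_m/I^nA_m))\le j\binom{n+m-1}{m}$.
\item[(c)] If $m\ge2$, then $H^0(\cO_{X_m})=A_m$ and $\lambda(N_{m,n})\le j\binom{n+m-1}{m}$.
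\end{itemize}
\end{Lemma}

\begin{proof}
(a) These modules are finitely generated. Their localizations at a prime $\p\ne\m$ can be computed with $J$ in place of $I$. They vanish because $\reg A_m[Jt]=0$ by (F3).

(b) Put $\varepsilon_m(n)=\lambda(H^0_\m(A_m/J^nA_m))$. Since $I^n/J^n$ has finite length, it suffices to bound $\varepsilon_m(n)$. We have $\varepsilon_1(n)=jn$ and $\varepsilon_m(0)=0$. For $m\ge2$ and $n\ge1$, (F3) gives an exact sequence
$$0\to A_m/J^{n-1}A_m\xrightarrow{y_m}A_m/J^nA_m\to B_m/J^nB_m\to0 .$$
By (ii), the kernel of $B_m/J^nB_m\to A_{m-1}/J^nA_{m-1}$ is isomorphic to an ideal of $B_m$, so it has no $\m$-torsion. Hence $\varepsilon_m(n)\le\varepsilon_m(n-1)+\varepsilon_{m-1}(n)$, and (b) follows by induction.

(c) The module $H^0(\cO_{X_m})$ has no $\m$-torsion and contains $A_m$ with finite colength. It equals $A_m$ because $\depth A_m\ge2$. Hence $N_{m,n}\subseteq H^0_\m(A_m/I^nA_m)$, and (b) applies.
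\end{proof}

We now regard $y_m$ as a function on $X_m$, rather than as a section of $\cO_{X_m}(1)$. For $m\ge2$ let $Z_m\subseteq X_m$ be the closed subscheme whose structure sheaf is $\cO_{X_m}/y_m\cO_{X_m}$ modulo its $\m$-torsion. If $I$ is $\m$-primary, then $Z_m=X_{m-1}$. In general $Z_m$ also contains the components of $E_m$ that do not lie over $\m$.

\begin{Proposition}\label{key}
Let $3\le m\le d$. Then
\begin{itemize}
\item[(a)] $h^1(\cW_m(-1))\le h^1(\cO_{X_m})+h^2(\cO_{X_m})$;
\item[(b)] $j_{m-1}(I)=\sum_{q=1}^{m-2}(-1)^{m-q}\,h^q(\cO_{Z_m})$.
\end{itemize}
\end{Proposition}

\begin{proof}
We drop the index $m$ and put $\mathcal Q=\cO_X/y\cO_X$. The ideal of $X_{m-1}$ in $X$ is isomorphic to $\cO_X(-1)$, and its product with $I\cO_X$ is $y\cO_X$. This gives an exact sequence
$$0\to\cO_E(-1)\to\mathcal Q\to\cO_{X_{m-1}}\to0 .$$
The last term has no $\m$-torsion. So the $\m$-torsion of $\mathcal Q$ is $\cW(-1)$, and we obtain
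\begin{equation}\label{seqZ}
0\to\cW(-1)\to\mathcal Q\to\cO_Z\to0 .
\end{equation}

By Lemma \ref{len}, the sequence $0\to\cO_X\xrightarrow{y}\cO_X\to\mathcal Q\to0$ yields an inclusion $B\subseteq H^0(\mathcal Q)$ and an exact sequence of modules of finite length
$$0\to H^0(\mathcal Q)/B\to H^1(\cO_X)\to H^1(\cO_X)\to H^1(\mathcal Q)\to H^2(\cO_X)\to\cdots .$$
Hence $h^1(\mathcal Q)\le h^1(\cO_X)+h^2(\cO_X)$ and
\begin{equation}\label{zero}
\lambda(H^0(\mathcal Q)/B)+\sum_{q\ge1}(-1)^qh^q(\mathcal Q)=0 .
\end{equation}

By \eqref{seqZ}, the map $B\to H^0(\cO_Z)$ has kernel and cokernel of finite length. Its target has no $\m$-torsion, and $\depth B=m-1\ge2$. It is therefore an isomorphism. It follows that $H^0(\cW(-1))\cong H^0(\mathcal Q)/B$ and that
$$0\to H^1(\cW(-1))\to H^1(\mathcal Q)\to H^1(\cO_Z)\to H^2(\cW(-1))\to\cdots$$
is exact. This proves (a). Combined with \eqref{zero}, it also gives
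$$\chi(\cW(-1))=\sum_{q\ge1}(-1)^{q-1}h^q(\cO_Z).$$

The left side equals $(-1)^{m-1}j_{m-1}(I)$ by \eqref{chi}. The scheme $Z$ has dimension at most $m-1$, and none of its components lies over $\m$. Its closed fiber thus has dimension at most $m-2$. By the theorem on formal functions, every coherent sheaf on $Z$ has zero cohomology in degrees $q\ge m-1$. This proves (b).
\end{proof}

\section{Bounds for the regularity}

We begin with a well-known fact in dimension one.

\begin{Lemma}\label{one}
Let $C$ be a one-dimensional Cohen--Macaulay local ring with infinite residue field. Let $\mathfrak a$ be an ideal primary to its maximal ideal, and let $e\ge e(C)$ be an integer. Then $Y=\Proj C[\mathfrak at]$ is affine, and $H^0(\cO_Y(n))=\mathfrak a^n$ for $n\ge e-1$. Moreover,
$$\lambda(H^0(\cO_Y(n))/\mathfrak a^n)\le(e-1)\,e(\mathfrak a)\qquad\text{for all } n\ge0 .$$
\end{Lemma}

\begin{proof}
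We have $\mu(\mathfrak a^e)\le e(C)<e+1$. By the theorem of Eakin and Sathaye \cite{ES}, $\mathfrak a^e=y\mathfrak a^{e-1}$ for some $y\in\mathfrak a$. Hence $Y=\operatorname{Spec}\Lambda$ with $\Lambda=\mathfrak a^{e-1}/y^{e-1}$, and $H^0(\cO_Y(n))=y^n\Lambda$. This module equals $\mathfrak a^n$ for $n\ge e-1$. For every $n\geq 0$,
\[\lambda(y^n\Lambda/\mathfrak a^n)\le\lambda(\Lambda/C)\le\lambda(C/y^{e-1}C)=(e-1)\,e(\mathfrak a).\qedhere\]
\end{proof}

Define integers $s_m$ by
$$s_1=j,\qquad s_m=s_{m-1}+j\binom{s_{m-1}+m-1}{m}.$$

\begin{Theorem}\label{reg}
For $1\le m\le d$ one has $\reg\cR_m\le s_m$. For $m\ge2$ the sheaf $\cO_{X_m}$ is $s_{m-1}$-regular. In particular,
$$\reg G\le s_d<(j+1)^{2\cdot d!}.$$
The reduction number of $I$ with respect to any minimal reduction is at most $s_d$, and the relation type of $I$ is at most $s_d+1$.
\end{Theorem}

\begin{proof}
For $s\ge1$, the inequality $\reg\cR_m\le s$ says exactly that $\cO_{X_m}$ is $s$-regular and that $N_{m,n}=0$ for $n\ge s$. For $m=1$ it holds with $s=j$ by Lemma \ref{one}, since $j=e(IA_1)\ge e(A_1)$.

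Let $m\ge2$ and $s=s_{m-1}$, and assume $\reg\cR_{m-1}\le s$. For $n\ge s$ the map
$$H^0(\cO_{X_m}(n))\to H^0(\cO_{X_{m-1}}(n))=I^nA_{m-1}$$
is surjective. So \eqref{seqO} shows that $H^q(\cO_{X_m}(n))\to H^q(\cO_{X_m}(n+1))$ is injective for $q\ge1$ and $n\ge s-q$. By Serre's vanishing theorem, $\cO_{X_m}$ is $s$-regular.

Let $L$ be the kernel of the surjection
$$M=(\cR_m/y_mt\,\cR_m)_{\ge s}\longrightarrow M'=(\cR_{m-1})_{\ge s}.$$
The snake lemma and \eqref{seqO} give exact sequences
\begin{equation}\label{seqN}
0\to L_n\to N_{m,n-1}\to N_{m,n}\to0\qquad(n\ge s).
\end{equation}
The module $M$ is generated in degree $s$, and $\reg M'\le s$. If $T$ denotes a set of generators of $\cR_m$ of degree one, there is an exact sequence
$$H_1(T;M')\to L/(T)L\to M/(T)M .$$
By (F1), $L$ is generated in degrees at most $s+1$.

Suppose $L_n=0$ for some $n\ge s+1$. Then $L$ vanishes in all degrees at least $n$. So \eqref{seqN} shows that $N_{m,n-1}\cong N_{m,n'}$ for all $n'\ge n$, and the latter module is zero for large $n'$. Thus the lengths $\lambda(N_{m,n})$, $n\ge s$, decrease strictly until they reach zero. By Lemma \ref{len}(c), they vanish for $n\ge s_m$. This proves $\reg\cR_m\le s_m$.

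The kernel of $R[It]\to\cR_d$ is concentrated in degree zero, so $\reg R[It]\le s_d$, and (F2) applies. Finally, $\binom{s+m-1}{m}\le s^m$ gives $s_m\le(j+1)s_{m-1}^m$. Hence $s_m\le(j+1)^{a_m}$, where $a_1=1$ and $a_m=1+ma_{m-1}$. We have $a_m=m!\sum_{i=1}^m1/i!<2\cdot m!$.
\end{proof}

\begin{Corollary}\label{theta}
The number
$$\theta_m=\sum_{n\ge0}\Big(\lambda(N_{m,n})+\sum_{q\ge1}h^q(\cO_{X_m}(n))\Big)$$
is bounded by a function of $m$ and $j$.
\end{Corollary}

\begin{proof}
Lemma \ref{one} gives $\theta_1\le j^3$. Let $m\ge2$ and $n\ge0$. By \eqref{seqO}, the kernel of $H^q(\cO_{X_m}(n))\to H^q(\cO_{X_m}(n+1))$ is a quotient of $H^{q-1}(\cO_{X_{m-1}}(n+1))$ if $q\ge2$. If $q=1$, it is a quotient of $N_{m-1,n+1}$. Iterating and summing over $q$, we obtain
$$\sum_{q\ge1}h^q(\cO_{X_m}(n))\le\theta_{m-1}.$$
By Theorem \ref{reg}, only the degrees $n<s_m$ contribute to $\theta_m$. Lemma \ref{len}(c) now gives
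\[\theta_m\le s_m\Big(\theta_{m-1}+j\binom{s_m+m-1}{m}\Big).\qedhere\]
\end{proof}

\begin{Corollary}\label{sections}
For $n\ge s_m$ one has $H^0(\cW_m(n))=H^0_\m(I^nA_m/I^{n+1}A_m)$. For every $n\ge0$ the module on the right has length at most $j\binom{n+m}{m}$.
\end{Corollary}

\begin{proof}
For $n\geq s_m$, Theorem \ref{reg} gives $H^0(\cO_{E_m}(n))=I^nA_m/I^{n+1}A_m$, and taking global sections commutes with taking $\m$-torsion. The bound follows from Lemma \ref{len}(b).
\end{proof}

\section{Finiteness of generalized Hilbert functions}

We first bound $j_1(I)$ in terms of the multiplicity sequence, indexed so that $c_0(I)=j_0(I)$. For general $x_1,\dots,x_d$, the length formula of \cite{AM2} (see also \cite{PTUV}) reads
$$c_1(I)=\sum_\p\lambda\big((A_2/y_2A_2)_\p\big)\,e(R/\p),$$
where $\p$ runs over the primes of dimension one that contain $I+K_{d-2}$. We may assume that our sequence is general in this sense as well. By \eqref{gen}, $y_2$ generates $IA_2$ locally at each of these primes. Hence $c_1(I)=e(A_2/IA_2)$ if this ring has dimension one, and $c_1(I)=0$ otherwise.

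\begin{Proposition}\label{j1}
One has $j_1(I)\le c_0(I)\cdot\max\{c_0(I),c_1(I)\}$.
\end{Proposition}

\begin{proof}
Put $c=c_1(I)$ and $n=\max\{j,c\}-1$. The sheaf $\cO_{X_2}$ is $j$-regular by Theorem \ref{reg}, so $H^1(\cO_{E_2}(n))=0$.

We claim that $H^0(\cO_{E_2}(n))\to H^0(\cD_2(n))$ is surjective. If $c=0$, then $\cD_2=0$ and there is nothing to prove. Otherwise let $D$ be the associated graded ring of $IA_2$ modulo its $\m$-torsion. Then $C=D_0$ is a one-dimensional Cohen--Macaulay ring of multiplicity $c$. At each minimal prime $\p$ of $C$, the ideal $IA_2$ is generated by the regular element $y_2$. So $D_\p=C_\p[T]$, where $T$ is the initial form of $y_2$.

Since $D$ has no $\m$-torsion, it embeds in $Q(C)[T]$, where $Q(C)$ is the total ring of fractions. Hence $D=\bigoplus_i\mathfrak b^iT^i$ for a fractional ideal $\mathfrak b$ containing $1$. After clearing denominators, $D$ is isomorphic to the Rees algebra of an ideal primary to the maximal ideal of $C$. Lemma \ref{one} gives $H^0(\cD_2(n))=D_n$, and the claim follows.

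We conclude that $H^1(\cW_2(n))=0$. Since $\cW_2$ is supported in dimension at most one, \eqref{chi} gives $j(n+1)-j_1(I)=h^0(\cW_2(n))\ge0$.
\end{proof}

The next lemma supplies the control of the torsion sheaves that Theorem \ref{reg} does not give.

\begin{Lemma}\label{mum}
For $1\le m\le d$ there is an integer $b_m\ge0$, depending only on $m$ and on upper bounds for $j_0(I)$ and $j_1(I)$, such that $\cW_m$ is $b_m$-regular and $\sum_{n\ge-1}h^1(\cW_m(n))\le b_m$.
\end{Lemma}

\begin{proof}
As $X_1$ is affine, we can take $b_1=0$. Let $m\ge2$ and $b=b_{m-1}$.

We first find a bound $\beta\geq 0$ for $h^1(\cW_m(-1))$ that depends only on the stated data. If $m\ge3$, such a bound follows from Proposition \ref{key}(a) and Corollary \ref{theta}. If $m=2$, then \eqref{chi}, \eqref{seqW} and Corollary \ref{sections} give
$$h^1(\cW_2(-1))=h^0(\cW_2(-1))+j_1(I)\le h^0(\cW_2(s_2))+j_1(I)\le j\binom{s_2+2}{2}+j_1(I).$$
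In either case, \eqref{seqW} and the induction hypothesis imply
$$h^1(\cW_m(n))\le\beta+b\qquad\text{for all }n\ge-1 .$$

Since $\cW_{m-1}$ is $b$-regular, \eqref{seqW} and Serre's vanishing theorem give $H^q(\cW_m(n))=0$ for $q\ge2$ and $n\ge b-q$. For $n\ge b$ we also have exact sequences
$$H^0(\cW_m(n))\xrightarrow{\rho_n}H^0(\cW_{m-1}(n))\to H^1(\cW_m(n-1))\to H^1(\cW_m(n))\to0 .$$
The module $\bigoplus_{n\ge b}H^0(\cW_{m-1}(n))$ is generated in degree $b$. So if $\rho_n$ is surjective for one $n\ge b$, it is surjective for all larger $n$, and then $H^1(\cW_m(n-1))=0$.

Thus the numbers $h^1(\cW_m(n))$, $n\ge b-1$, decrease strictly until they reach zero. They vanish for $n\ge2b+\beta-1$. We may take $b_m=(2b+\beta+1)^2$.
\end{proof}

\begin{Theorem}\label{finite}
Fix integers $d\ge2$, $a$ and $b$. Let $R$ range over all Cohen--Macaulay local rings of dimension $d$ with infinite residue field, and let $I$ range over their admissible ideals.
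\begin{itemize}
\item[(a)] Only finitely many functions $H_I$ occur with $j_0(I)\le a$ and $j_1(I)\le b$.
\item[(b)] Only finitely many functions $H_I$ occur with $c_0(I)\le a$ and $c_1(I)\le b$.
\end{itemize}
\end{Theorem}

\begin{proof}
(a) Put $n_0=\max\{s_d,b_d\}$. This number is bounded in terms of $d$, $a$ and $b$. For $n\ge n_0$, statement (iii) of Section 2, Corollary \ref{sections} and Lemma \ref{mum} give
$$\lambda(W_n)=h^0(\cW_d(n))=\chi(\cW_d(n)).$$
The right side is a polynomial in $n$ of degree $d-1$. So $H_I$ is determined by the numbers $\lambda(W_n)$ with $0\le n<n_0+d$. By Corollary \ref{sections}, each of them is an integer between $0$ and $a\binom{n+d}{d}$.

(b) This follows from (a) and Proposition \ref{j1}.
\end{proof}

In particular, every coefficient $j_i(I)$, and the degree from which $H_I$ agrees with its polynomial, is bounded in terms of $d$, $j_0(I)$ and $j_1(I)$. The second invariant is indispensable.

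\begin{Example}\label{ex1}
Let $a\ge2$, and let $R$ be the $a$th Veronese subring of $k[u,v]$, localized at its homogeneous maximal ideal. Let $I=(u^a,u^{a-1}v)$. The ring $R$ is a two-dimensional normal domain, so $I$ satisfies $G_2$ and $AN^-_0$. Computing in the graded ring, we have
$$I^n=u^{(a-1)n}\bigoplus_{l\ge0}k[u,v]_{n+la}.$$
So $\mu(I^n)=n+1$ and $\ell(I)=2$, and $I$ is admissible.

The saturation of $I^{n+1}$ consists of the elements of $R$ divisible by $u^{(a-1)(n+1)}$ in $k[u,v]$. Hence $W_n$ is isomorphic to the space of forms of degree $n$ divisible by $u^{a-1}$, and
$$\sum_{n\ge0}\lambda(W_n)z^n=\frac{z^{a-1}}{(1-z)^2}.$$
Therefore
$$j_0(I)=1,\qquad j_1(I)=a-1,\qquad j_2(I)=\binom{a-1}{2}.$$
Since $c_1(I)=e(R/I)=a-1$, equality holds in Proposition \ref{j1}.

For $d>2$, adjoin variables $w_3,\dots,w_d$ to both $R$ and $I$. The new ideal has height $d-1$, is generically a complete intersection, and has analytic spread $d$. So it is admissible. Its associated graded ring is a polynomial ring over $G$, so its series is $z^{a-1}/(1-z)^d$. Thus in every dimension $d\ge2$ there are infinitely many generalized Hilbert functions with $j_0=1$.
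\end{Example}

\section{Generalized Narita's inequality}

For an $\m$-primary ideal in dimension two, $e_2(I)$ is the length of $H^1$ of the structure sheaf of the blowup (see \cite{S}). For admissible ideals there is a further contribution, from the part of the exceptional divisor that does not lie over $\m$.

\begin{Theorem}\label{narita}
Let $I$ be an admissible ideal.
\begin{itemize}
\item[(a)] If $d\ge3$, then $j_2(I)=h^1(\cO_{Z_3})$.
\item[(b)] If $d=2$, and $D$ is the associated graded ring of $IA_2$ modulo its $\m$-torsion, then
$$j_2(I)=h^1(\cO_{X_2})+\sum_{n\ge0}\lambda(H^1_+(D)_n).$$
\end{itemize}
In both cases $j_2(I)\ge h^1(\cO_{X_2})\ge0$.
\end{Theorem}

\begin{proof}
Part (a) is Proposition \ref{key}(b) with $m=3$. The scheme $X_2$ is a closed subscheme of $Z_3$, and $H^2$ vanishes on all coherent sheaves on $Z_3$. Hence $H^1(\cO_{Z_3})\to H^1(\cO_{X_2})$ is surjective, which gives the inequality in this case.

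For (b), we may assume $R=A_2$ by statement (iii) of Section 2. Write $\cR=\cR_2$. For a graded module $M$, put
$$\chi_+(M)_n=\sum_q(-1)^q\lambda(H^q_+(M)_n)$$
whenever these lengths are finite. By \eqref{chi},
$$\sum_{i=0}^n\chi(\cW_2(i))=j_0(I)\binom{n+2}{2}-j_1(I)(n+1).$$
Comparing this with $H_I(n)$ and using the Grothendieck--Serre formula, we obtain
$$j_2(I)=\sum_{n\ge0}\big(\lambda(W_n)-\chi(\cW_2(n))\big)=\sum_{n\ge0}\chi_+(W)_n .$$

For $n\ge0$, the modules $H^q_+(\cR)_n$ have finite length by Lemma \ref{len}(a). The exact sequences
$$0\to\cR_+\to\cR\to R\to0,\qquad 0\to\cR_+(1)\to\cR\to G\to0$$
show that the same holds for $H^q_+(G)_n$, and that
$$\chi_+(G)_n=\chi_+(\cR)_n-\chi_+(\cR)_{n+1}\qquad(n\ge0).$$
Hence
$$\sum_{n\ge0}\chi_+(G)_n=\chi_+(\cR)_0=h^1(\cO_{X_2}).$$
Here we used that $N_{2,0}=0$ and that the closed fiber of $X_2$ has dimension at most one.

By the sequence $0\to W\to G\to D\to0$, the modules $H^q_+(D)_n$ also have finite length for $n\ge0$. Since $D$ has no $\m$-torsion, $H^0_+(D)_n=0$. The support of $\cD_2$ has dimension at most one and has no component over $\m$. So its closed fiber is finite, and $H^q_+(D)=0$ for $q\ge2$. Therefore
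$$\chi_+(W)_n=\chi_+(G)_n+\lambda(H^1_+(D)_n).$$
Summing over $n\ge0$ proves (b).
\end{proof}

Narita showed that in dimension two $e_2(I)$ vanishes exactly when the high powers of $I$ have reduction number at most one \cite{N}. One implication survives.

\begin{Corollary}
If $I$ is admissible and $j_2(I)=0$, then $I^nA_2$ has reduction number at most one for all $n\gg0$.
\end{Corollary}

\begin{proof}
By Theorem \ref{narita}, $H^1(\cO_{X_2})=0$. For $n\gg0$ and all $i\ge1$ we also have $H^0(\cO_{X_2}(ni))=I^{ni}A_2$ and $H^1(\cO_{X_2}(ni))=0$. All higher cohomology on $X_2$ vanishes. So the Rees algebra of $I^nA_2$ has regularity at most one, and (F2) applies.
\end{proof}

The converse fails. In Example \ref{ex1} with $d=2$, the Rees algebra of $I$ has regularity zero by (F3), so all powers of $I$ have reduction number at most one. Yet $j_2(I)>0$ for $a\ge3$.

Our last example shows that Theorems \ref{reg} and \ref{narita} fail without $G_d$. It is modelled on a one-dimensional example with negative $j_1$ from \cite{CPUX}.

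\begin{Example}\label{ex2}
Let $r\ge3$ and $b\ge1$. Put $Q=k[[x,y]]$, $C=Q/(x^ry)$ and $f=x(x+y^b)$. Let $R=C[[w]]$ and $I=(f,w)$. Then $R$ is Cohen--Macaulay of dimension two. The ideal $I$ does not satisfy $G_2$, since it is not principal at the height one prime $(x,w)$.

The ring $\operatorname{gr}_I(R)$ is a polynomial ring in one variable over $\operatorname{gr}_{(f)}(C)$, and
$$f^nC/f^{n+1}C\cong\begin{cases}Q/x\,(x^{r-n-1}y,\ x+y^b)&\text{if }0\le n<r,\\ Q/(y,x^2)&\text{if }n\ge r.\end{cases}$$
The $\m$-torsion of this module has length $b(r-n-1)+1$ for $n<r$, and length $2$ for $n\ge r$. Thus the series of $I$ has numerator
$$p(z)=2+(1-z)\sum_{n=0}^{r-1}\big(b(r-n-1)-1\big)z^n .$$
It follows that $j_0(I)=2$, so that $\ell(I)=2$, and that
$$j_2(I)=\binom r2-b\binom r3 .$$
This is negative for large $b$. Moreover, $\operatorname{gr}_{(f)}(C)$ has a minimal defining equation of degree $r$. Hence $\reg\operatorname{gr}_I(R)\ge r-1$ is unbounded, although $d=2$ and $j_0(I)=2$.
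\end{Example}

\end{document}
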